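\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand\osc{\operatorname{osc}}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\Large Exact conditions for the existence of Riemann-Stieltjes integrals and total positivity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all monotone $f$ for which the bound $|(Y(u)-Y(s))(X(t)-X(u))|\le f(s,t)$ on real functions forces $\int Y\,dX$ to exist. The criterion is that $f$ vanishes continuously at the diagonal and Young's series is bounded over the totally positive minorants of $f$. We also obtain exact criteria in $L_p$. They depend on $p$, and for every $p>1$ the integral can exist when no Banach space sewing lemma based on $f$ applies.
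\end{abstract}

\section{Introduction}

We ask when the integral $\int_a^bY\,dX$ of two real functions or processes can be defined by integral sums, if all that is known is a bound
\begin{equation}\label{H}
\|(Y(u)-Y(s))\,(X(t)-X(u))\|_p\le f(s,t),\qquad s<u<t.
\end{equation}

Young \cite{Y1}, \cite{Y2} proved existence for functions of bounded $\phi$- and $\psi$-variation without common jumps when $\sum_n\phi^{-1}(1/n)\psi^{-1}(1/n)<\infty$. Converses for particular scales of function classes are due to Le\'sniewicz and Orlicz \cite{LO} and Yang \cite{Yang}. For other sufficient conditions, see \cite{Lo} and Chapter 3 of \cite{DN}.

Young's argument developed into the sewing lemma \cite{G}, \cite{FP}. In the form given in \cite{FPM}, the lemma covers $f(s,t)=\omega(t-s)$ with $\sum_n\omega(1/n)<\infty$. The main theorem of Yaskov \cite[Theorem 2.1]{Ya} gives the integral for any monotone $f$ such that
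\[I_f(a,b)=\int_a^b\!\!\int_s^b\frac{f(s,t)}{(t-s)^2}\,dt\,ds+\int_a^b\frac{f(a,t)}{t-a}\,dt+\int_a^b\frac{f(s,b)}{b-s}\,ds+f(a,b)\]
is finite; see \cite{Ya2} for related sewing lemmas. Later versions use information of another kind, such as conditional expectations \cite{Le}, \cite{MP} or Besov norms \cite{FS}.

A sewing argument treats the left side of \eqref{H} as the norm of an element of an arbitrary Banach space, and so gives one condition for all $p$. It ignores that this element is a product of real increments. We show that the loss is genuine. For every $p_0\in[1,\infty)$ there is $\omega$ with $\sum_n\omega(1/n)=\infty$ such that \eqref{H} with $f=\omega(t-s)$ implies existence if and only if $p>p_0$.

Our main aim is to replace $I_f<\infty$ by a necessary and sufficient condition. The product of the oscillations of two real functions is a totally positive function of the interval. We prove a converse: under every totally positive function there is such a product whose integral is as large as Young's series allows. This settles the problem for \eqref{H} in three cases: nonrandom functions and any $f$; $p=1$ and any $f$; any $p$ and regular $f$. It also settles it for all $p$ and $f$ when a maximum is put inside the norm in \eqref{H}. For \eqref{H} itself with $1<p<\infty$ and irregular $f$, we prove a necessary condition and new sufficient ones, but not a characterization.

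Section 2 states the results and Section 3 applies them. The proofs occupy Section 4 and an Appendix.

\section{Main results}

A \emph{majorant} is a finite function $f(s,t)\ge0$, $a\le s\le t\le b$, that is non-increasing in $s$, non-decreasing in $t$, and has $f(t,t)=0$. We write $f(J)$ for $J=[s,t]$. Throughout, $f$ is a majorant, $X,Y$ are real processes and $1\le p\le\infty$. \emph{By $p=\infty$ we mean that $X,Y$ are nonrandom.} For a partition $\pi=\{t_i\}_{i=0}^n$ of $[a,b]$, put
\[S_\pi=\sum_{i=1}^nY(t_{i-1})(X(t_i)-X(t_{i-1})),\qquad \eps_\pi(f)=\max_if(t_{i-1},t_i).\]
The integral \emph{exists in $L_p$} if $\|S_\pi-\int_a^bY\,dX\|_p\to0$ as the mesh of $\pi$ tends to $0$. We call $f$ \emph{continuous at the diagonal} if $\eps_\pi(f)\to0$ with the mesh.

Let $\delta(s,u,t)=(Y(u)-Y(s))(X(t)-X(u))$. We also consider two variants of \eqref{H}, required for all intervals $J$ and finite sets $D\subset J$:
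\begin{align}
\big\|\max\{|\delta(s,u,t)|:s\le u\le t\text{ in }D\}\big\|_p&\le f(J),\label{M}\\
\|\osc(X;D)\,\osc(Y;D)\|_p&\le f(J).\label{O}
\end{align}
Clearly $\eqref{O}\Rightarrow\eqref{M}\Rightarrow\eqref{H}$. For $p=\infty$, conditions \eqref{H} and \eqref{M} coincide.

Let $N_f(\lambda)$ be the supremum of the number of non-overlapping intervals $J$ with $f(J)>\lambda$. Let $\lambda_n(f)$ be the supremum of $\min_if(t_{i-1},t_i)$ over partitions into $n$ intervals. Since $\lambda_n(f)>\lambda$ iff $N_f(\lambda)\ge n$, the \emph{Young series} of $f$ is
\[\Lambda(f)=\sum_{n\ge1}\lambda_n(f)=\int_0^\infty N_f(\lambda)\,d\lambda.\]
A majorant $g$ is \emph{$K$-regular}, $K\ge1$, if
\begin{equation}\label{TP}
g(s,t)\,g(u,v)\le K\,g(s,v)\,g(u,t),\qquad s\le u\le v\le t.
\end{equation}
For $K=1$ this is total positivity of order two \cite{K}, and we call $g$ \emph{totally positive}. Define
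\[T_p(f)=\sup\big\|(\Lambda(g_j))_j\big\|_{\ell_p}\]
over all finite families of totally positive majorants with $\|(g_j(J))_j\|_{\ell_p}\le f(J)$ for all $J$. In particular, $T_\infty(f)$ is the supremum of $\Lambda(g)$ over totally positive $g\le f$, and $T_\infty\le T_p$. We write $T_p(f;J)$ and $\Lambda(f;J)$ when $f$ is restricted to $J$.

\begin{theorem}\label{t1}
For every majorant $f$ and $1\le p\le\infty$, the following are equivalent:

$(a)$ $\int_a^bY\,dX$ exists in $L_p$ for all $X,Y$ satisfying \eqref{M};

$(b)$ the sums $S_\pi$ converge in probability for all $X,Y$ satisfying \eqref{O};

$(c)$ $f$ is continuous at the diagonal and $T_p(f)<\infty$.

\noindent Under \eqref{M} and $(c)$,
\begin{equation}\label{err}
\Big\|\int_a^bY\,dX-S_\pi\Big\|_p\le8\sum_{i=1}^nT_p(f;[t_{i-1},t_i]).
\end{equation}
If $f$ is continuous at the diagonal and $T_p(f)=\infty$, then $(b)$ fails for a pair with continuous paths.
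\end{theorem}

The quantity $T_p(f)$ is the worst possible size of an integral sum, up to absolute constants.

\begin{theorem}\label{t2}
Let $M_p(f)$ be the supremum of $\|S_\pi-Y(a)(X(b)-X(a))\|_p$ over all $\pi$ and all $X,Y$ satisfying \eqref{M}. Then $c\,T_p(f)\le M_p(f)\le8\,T_p(f)$ with an absolute constant $c>0$.
\end{theorem}

\noindent{\bf Remark 1.} Under \eqref{O} and $(c)$, the Riemann-Stieltjes sums with arbitrary tags $s_i\in[t_{i-1},t_i]$ have the same limit. So $(c)$ is the exact criterion for this integral too.

\medskip
The next two theorems assume only \eqref{H}. The sufficiency part of the first is Young's argument, and the new part is the converse.

\begin{theorem}\label{t3}
Let $f$ be continuous at the diagonal and $\Lambda(f)<\infty$. Then \eqref{H} implies that the integral exists in $L_p$, and
\[\Big\|\int_a^bY\,dX-S_\pi\Big\|_p\le2\sum_{n\ge1}\min\{\lambda_n(f),\eps_\pi(f)\}.\]
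If $p=1$, or if $f$ is $K$-regular for some $K$, both conditions on $f$ are necessary for \eqref{H} to imply existence.
\end{theorem}

For $p>1$ one can go beyond the Young series. Consider the closed dyadic subintervals $I$ of $[a,b]$. Let $m\ge2$ be a power of $2$. Cut $I$ into $m$ equal parts, and let $f_m(I)$ be the largest value of $f$ on a union of two adjacent parts. A finite family $\cF$ of dyadic intervals having $n$ different lengths is \emph{$m$-steep} if, whenever $J\subsetneq I$ both belong to $\cF$,
\begin{equation}\label{steep}
|J|\le|I|/m\quad\text{and}\quad f_m(I)\le m^{-2}n^{-4}f(I)^{1/m}f(J)^{1-1/m}.
\end{equation}
With $U$ denoting the union of $\cF$, put
\[E_p(\cF)=|U|^{1-1/p}\Big(\sum_{I\in\cF}f(I)^p|I|^{1-p}\Big)^{1/p}.\]
A single interval $I$ forms a $2$-steep family with $E_p=f(I)$.

\begin{theorem}\label{t4}
Let $1\le p<\infty$ and let $f$ be continuous at the diagonal. Suppose the dyadic intervals can be split into $m_j$-steep families $\cF_j$, $j\ge1$, with $\sum_jm_jE_p(\cF_j)<\infty$. Then \eqref{H} implies that the integral exists in $L_p$.
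\end{theorem}

\section{Applications}

We begin with the relation to \cite{Ya}.

\begin{proposition}\label{p1}
For an absolute constant $C$,
\[T_p(f)/C\le\Lambda(f)\le\sum_{I\text{ dyadic}}f(I)\le4I_f(a,b).\]
If $I_f(a,b)<\infty$, then $f$ is continuous at the diagonal.
\end{proposition}

Thus $I_f(a,b)<\infty$ implies the conditions on $f$ in Theorems \ref{t1}, \ref{t3} and \ref{t4}. Unlike $I_f$, the quantities $\Lambda$ and $T_p$ are invariant under continuous time changes.

The usual majorants are regular, so Theorem \ref{t3} is exact for them for every $p$. Since $g(u,v)\le\min\{g(s,v),g(u,t)\}$, inequality \eqref{TP} follows from $g(s,t)\le K\max\{g(s,v),g(u,t)\}$. This covers every $f$ with $f(s,t)\le C(f(s,u)+f(u,t))$. It also covers $f=\omega(t-s)$ with $\omega(2r)\le C\omega(r)$, where $\lambda_n(f)=\omega((b-a)/n)$.

For integrals with respect to a fractional Brownian motion, \cite{Ya} uses $f=(t-s)^\alpha t^{-\beta}$ with $\alpha=H+H/q$ and $\beta=H/q$. This $f$ is comparable to $(t^\gamma-s^\gamma)^\alpha$ with $\gamma=1-\beta/\alpha$. Hence it is regular and $\lambda_n(f)\asymp n^{-\alpha}$. The restriction $q<H/(1-H)$ in \cite{Ya} therefore cannot be relaxed by any argument that uses only this majorant.

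Without regularity, any exponent can be critical, even for a continuous function of $t-s$.

\begin{proposition}\label{p2}
For every $p_0\in[1,\infty)$ there is a continuous non-decreasing $\omega$ on $[0,1]$, $\omega(0)=0$, with the following properties for $f(s,t)=\omega(t-s)$.

$(a)$ If $p>p_0$, then \eqref{H} implies that the integral exists in $L_p$.

$(b)$ If $p\le p_0$, there are processes with continuous paths that satisfy \eqref{O} and whose sums $S_\pi$ do not converge in probability.
\end{proposition}

Here $\Lambda(f)=\infty$, so $I_f=\infty$ after every time change. No sewing lemma that holds in all Banach spaces and uses only the bound $f$ can prove $(a)$, because it would apply to $L_1$ as well.

\section{Proofs}

Inserting a point $u$ between neighbours $s,t$ of a partition adds $\delta(s,u,t)$ to $S_\pi$. We need four lemmas, which are proved in the Appendix.

\begin{lemma}\label{l1}
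Let $\pi\subset\pi'$, and let $g$ be a majorant with $\|\delta(s,u,t)\|\le g(s,t)$ for $s<u<t$ in $\pi'$. Here $\|\cdot\|$ is $\|\cdot\|_p$ or the absolute value on a fixed path. Then $\|S_{\pi'}-S_\pi\|\le2\sum_n\min\{\lambda_n(g),\eps_\pi(g)\}$.
\end{lemma}

For a finite set $D\subset[a,b]$, put (with $\max\varnothing=0$)
\[G_D(s,t)=\max_{u\in D\cap[s,t]}\osc(Y;D\cap[s,u])\,\osc(X;D\cap[u,t]).\]
This function increases with $D$, and it dominates $|\delta(s,u,t)|$ for $s,u,t\in D$.

\begin{lemma}\label{l2}
On every path, $G_D$ is a totally positive majorant. Under \eqref{M}, $\|G_D(J)\|_p\le4f(J)$ and $\|\Lambda(G_D)\|_p\le4T_p(f)$.
\end{lemma}

The main step is the converse construction. Call a function \emph{elementary} if it is continuous, piecewise linear, and vanishes near the endpoints of its domain. Put $c_0=10^{-7}$.

\begin{lemma}\label{l3}
Let $g$ be $K$-regular and $L<c_0K^{-3}\Lambda(g)-g(a,b)$. There are elementary functions $x,y$ with $|x|,|y|\le\sqrt{g(a,b)}$ such that
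\[\osc(x;J)\osc(y;J)\le g(J)\ \text{ for all }J,\qquad\int_a^by\,dx\ge\max\{L,0\}.\]
\end{lemma}

\begin{lemma}\label{l4}
$(a)$ $\|(2^iN_f(2^i))_{i\in\mathbb Z}\|_{\ell_p}\le2T_p(f)$ and $\|(\lambda_n(f))_n\|_{\ell_p}\le4T_p(f)$.

$(b)$ Let $0<L<c_0T_p(f)-f(a,b)$. There are $X,Y$ satisfying \eqref{O}, with finitely many possible paths, all elementary, such that $\int_a^bY\,dX$ is a constant greater than $L$. Moreover, $\max|X|$ and $\max|Y|$ have $L_{2p}$-norms at most $\sqrt{f(a,b)}$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{t1}.} The implication $(a)\Rightarrow(b)$ is clear.

$(c)\Rightarrow(a)$. Take any partitions $\pi_n$ with mesh tending to $0$, and put
\[D_n=\pi_1\cup\dots\cup\pi_n,\qquad\mu_k=\sup_n\lambda_k(G_{D_n}),\qquad e_n=\sup_m\eps_{\pi_n}(G_{D_m}).\]
By Lemma \ref{l2} and monotone convergence, $\|\sum_k\mu_k\|_p\le4T_p(f)$. For $p<\infty$, the same argument gives
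\[\mathbb E\,e_n^p\le4^p\sum_{J\text{ a cell of }\pi_n}f(J)^p\le4^p\sum_k\min\{\lambda_k(f),\eps_{\pi_n}(f)\}^p,\]
since the $k$-th largest $f(J)$ is at most $\lambda_k(f)$. The right side tends to $0$ by Lemma \ref{l4}$(a)$. For $p=\infty$ we have $e_n\le4\eps_{\pi_n}(f)\to0$.

By dominated convergence, $R_n=2\sum_k\min\{\mu_k,e_n\}\to0$ in $L_p$. Lemma \ref{l1} gives $|S_{D_m}-S_{\pi_n}|\le R_n$ for $m\ge n$. Hence $|S_{\pi_m}-S_{\pi_n}|\le R_m+R_n$, which proves $(a)$. For \eqref{err}, apply the upper bound of Theorem \ref{t2} on each cell of $\pi$ and pass to the limit over refinements of $\pi$.

To obtain Remark 1, add the tags to $D_n$ and replace $G_D(J)$ by $\osc(X;D\cap J)\osc(Y;D\cap J)$. The proof of Lemma \ref{l2} applies to this function under \eqref{O}. A tagged sum then differs from $S_{\pi_n}$ by at most $R_n$.

$(b)\Rightarrow(c)$. Suppose first that $f$ is not continuous at the diagonal. By compactness there are $z$ and $\gamma>0$ such that $f(J)\ge\gamma$ for every interval $J$ that is a neighbourhood of $z$ in $[a,b]$. Each of the following pairs satisfies \eqref{O}, and its sums do not converge.
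\begin{itemize}
\item If $a<z<b$, take $Y=\one_{[z,b]}$ and $X=\gamma\one_{(z,b]}$. Then $S_\pi=\gamma\one(z\in\pi)$.
\item If $z=a$, take $Y=\one_{(a,b]}$ and $X=\gamma\one_{\mathbb Q}$. Then $S_\pi=X(b)-X(t_1)$.
\item If $z=b$, take $Y=\gamma\one_{\mathbb Q}$ and $X=\one_{\{b\}}$. Then $S_\pi=Y(t_{n-1})$.
\end{itemize}

Now let $T_p(f)=\infty$. At most one of several non-overlapping intervals contains a given point $u$ in its interior. Hence $\Lambda(g;[s,t])\le\Lambda(g;[s,u])+\Lambda(g;[u,t])+g(s,t)$, and therefore
\[T_p(f;[s,t])\le T_p(f;[s,u])+T_p(f;[u,t])+f(s,t).\]
Bisection gives a point $z$ that is an endpoint of arbitrarily short intervals with $T_p=\infty$. We treat the case of a left endpoint; the other case is its mirror image.

Apply Lemma \ref{l4}$(b)$ on these intervals with large $L$, and divide both processes by the square root of their integral. For any $\eps,r>0$ we get a pair with the following properties. It is supported in a compact subinterval of $(z,z+r)$, it has integral $1$, it satisfies \eqref{O} with $\eps f$, and both maxima have $L_{2p}$-norm at most $\eps$. In particular, $f>0$ on some compact subinterval of every $(z,z+r)$.

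Put $\gamma_0=b$. Inductively choose such pairs $(X_j,Y_j)$ on a common probability space, supported in $[\alpha_j,\beta_j]\subset(z,\gamma_{j-1})$, with
\[\eps=\eps_j=2^{-j-2}\min\{1,f(\gamma_1,\alpha_1),\dots,f(\gamma_{j-1},\alpha_{j-1})\}.\]
After each step choose $\gamma_j\in(z,\alpha_j)$ with $f(\gamma_j,\alpha_j)>0$. The series $X=\sum_jX_j$ and $Y=\sum_jY_j$ converge uniformly a.s.

Fix $J$ and $i\ne j$, and let $k=\min\{i,j\}$. The product $\osc(X_i;J)\osc(Y_j;J)$ vanishes unless $J\supset[\gamma_k,\alpha_k]$. In that case its $L_p$-norm is at most $4\eps_i\eps_j\le2^{-i-j-2}f(J)$. The terms with $i=j$ have norms at most $\eps_jf(J)$. Summing over $i,j$ proves \eqref{O} for $X,Y$.

Consider a partition that has $[z,\alpha_j]$ as a cell and is fine enough on $[\alpha_j,b]$. Its sum is at least $j-1$ a.s. Given $d>0$, insert $n$ fixed points to make the mesh less than $d$, with $n$ independent of $j$. This changes the sum by at most $nf(a,b)$ in $L_p$. So the sums over partitions of mesh less than $d$ are unbounded in probability for every $d$, and $(b)$ fails. Q.e.d.

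\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} Lemma \ref{l1} gives $|S_\pi-S_{\{a,b\}}|\le2\Lambda(G_\pi)$, and Lemma \ref{l2} yields the upper bound. Lemma \ref{l4}$(b)$ gives $M_p(f)\ge c_0T_p(f)-f(a,b)$. The pair $Y=\one_{(a,b]}$, $X=f(a,b)\one_{\{b\}}$ gives $M_p(f)\ge f(a,b)$. Hence $M_p(f)\ge c_0T_p(f)/2$. Q.e.d.

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.} Existence and the error bound follow from Lemma \ref{l1} with $g=f$, by comparing two partitions with their union.

Conversely, if \eqref{H} implies existence, then Theorem \ref{t1} shows that $f$ is continuous at the diagonal and $T_p(f)<\infty$. For $p=1$, Lemma \ref{l4}$(a)$ gives $\Lambda(f)\le4T_1(f)$. For $K$-regular $f$, Lemma \ref{l3} and Theorem \ref{t2} give $c_0K^{-3}\Lambda(f)-f(a,b)\le8T_\infty(f)\le8T_p(f)$. Q.e.d.

\medskip
\noindent{\bf Proof of Theorem \ref{t4}.} We use one more lemma from the Appendix.

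\begin{lemma}\label{l5}
Let \eqref{H} hold and let $\cF$ be $m$-steep. For each $I\in\cF$, let $\delta_I$ be the value of $\delta$ at some nonrandom triple $s\le u\le t$ in $I$. Then $\|\sum_{I\in\cF}|\delta_I|\|_p\le3mE_p(\cF)$.
\end{lemma}

Let $\pi\subset\pi'$. We use the dyadic allocation from \cite{Ya}. For a finite set $P$, let $R(P)$ be the forward sum over $P$ minus the one-term sum over $\{\min P,\max P\}$. Put $R(P)=0$ if $P$ has at most two points. When intersecting $P$ with a dyadic interval, omit the right endpoint of that interval unless it is $b$. If $I',I''$ are the halves of $I$, then
\[R(P)=\sum_I\big[R(P\cap I)-R(P\cap I')-R(P\cap I'')\big].\]
The bracket vanishes unless $P$ meets both halves. In that case it equals $\delta(\alpha,\beta,\gamma)+\delta(\alpha,\gamma,\kappa)$, where $\alpha\le\beta$ and $\gamma\le\kappa$ are the extreme points of $P\cap I'$ and $P\cap I''$.

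Apply this to $P=\pi'\cap[t_{i-1},t_i]$ for each cell of $\pi$. For a given $I$, only the cell whose $(t_{i-1},t_i]$ contains the midpoint of $I$ can contribute. Thus $S_{\pi'}-S_\pi=\sum_I(\delta_I'+\delta_I'')$, where each term is zero or comes from a triple lying both in $I$ and in one cell of $\pi$. By Lemma \ref{l5} and \eqref{H},
\[\|S_{\pi'}-S_\pi\|_p\le\sum_j\min\{6m_jE_p(\cF_j),\,2\eps_\pi(f)\,\#\cF_j\}.\]
The right side does not depend on $\pi'$ and tends to $0$ with the mesh of $\pi$. Q.e.d.

\medskip
\noindent{\bf Proof of Proposition \ref{p1}.} Theorem \ref{t2} and Lemma \ref{l1} give $cT_p(f)\le2\Lambda(f)$. A nondegenerate interval contains in its interior the midpoint of the smallest dyadic interval covering it. So non-overlapping intervals have different smallest covers, and $N_f(\lambda)\le\#\{I:f(I)>\lambda\}$. Integrating over $\lambda$ gives the second inequality. The third is established in the proof of Theorem 2.2 in \cite{Ya}.

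Finally, suppose $f\ge\gamma>0$ on all neighbourhoods of some $z$. Then the double integral in $I_f$ diverges if $a<z<b$, and one of the single integrals diverges otherwise. Q.e.d.

\medskip
\noindent{\bf Proof of Proposition \ref{p2}.} We choose successive blocks of integers. Block $j\ge1$ consists of $n=2^j$ integers $k_1<\dots<k_n$. Its first element exceeds the last element of the previous block (or $0$, if $j=1$) by $j+2$. The differences $d_i=k_n-k_i$ are defined by
\[d_n=0,\qquad d_i=4n(d_{i+1}+10j).\]
Put $a_j=j2^{-j/p_0}$, and $\omega(2^{-k})=a_j2^{-k}$ for $k$ in block $j$. For any other integer $k\ge0$, put $\omega(2^{-k})=\omega(2^{-k'})$, where $k'$ is the next chosen integer. Interpolate linearly. Since $a_j\le2a_{j-1}$, the function $\omega$ is non-decreasing, and $\omega(0+)=0$.

$(a)$ We may assume $p<\infty$. For block $j$ and $0\le r\le j$, let $\cF_{j,r}$ consist of all dyadic intervals of lengths $2^{r-k_i}$, $1\le i\le n$. Put $m=2^{r+2}\le4n$. If $J\subsetneq I$ belong to this family and $|I|=2^{r-k_i}$, then $i<n$, $|J|\le|I|/m$, and
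\[f(I)=a_j2^{-k_i},\qquad f_m(I)=\omega(2^{-k_i-1})=a_j2^{-k_{i+1}},\qquad f(J)\ge a_j2^{-k_n}.\]
So \eqref{steep} follows from $d_i/m\ge d_{i+1}+10j$ and $m^2n^4\le2^{10j}$. Also $mE_p(\cF_{j,r})=4a_j2^{j/p}$.

Put every remaining interval in a family of its own. Such an interval has length $2^{r-k_i}$ with $r>j$, where $k_i$ is the next chosen integer and lies in block $j$. The sum of $f(I)$ over those attached to block $j$ is at most $na_j\sum_{r>j}2^{-r}=a_j$. The series in Theorem \ref{t4} is thus at most $\sum_ja_j(4(j+1)2^{j/p}+2)$, which is finite for $p>p_0$.

$(b)$ For $k$ in block $j$, take the integer $l$ with $a_j2^{-k-1}\le2^l<a_j2^{-k}$. Then $N_f(2^l)\ge2^k$, so $2^lN_f(2^l)\ge a_j/2$. Different $k$ in the block give different $l$. By Lemma \ref{l4}$(a)$, $T_p(f)\ge a_j2^{j/p}/4\ge j/4$ for all $j$ when $p\le p_0$. Now apply Theorem \ref{t1}. Q.e.d.

\section*{Appendix A}

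\noindent{\bf Proof of Lemma \ref{l1}.} Following Young \cite{Y1}, remove the points of $\pi'\setminus\pi$ one at a time. Suppose $m$ of them remain, and let $u^-,u^+$ be the current neighbours of such a point $u$. Taking every second $u$ gives $\lceil m/2\rceil$ non-overlapping intervals $[u^-,u^+]$, each inside a cell of $\pi$. On one of them $g\le\min\{\lambda_{\lceil m/2\rceil}(g),\eps_\pi(g)\}$. Remove the corresponding point, and sum these bounds over $m$. Q.e.d.

\medskip
\noindent{\bf Proof of Lemma \ref{l2}.} Put $h(s,t)=\osc(Y;D\cap[s,t])$ and $w(s,t)=\osc(X;D\cap[s,t])$. Let $s\le u\le v\le t$ and $h(u,v)>0$. The convex hulls $A,B$ of the values of $Y$ on $D\cap[s,v]$ and $D\cap[u,t]$ intersect, and
\[h(s,t)h(u,v)\le|A\cup B|\,|A\cap B|=|A||B|-|A\setminus B|\,|B\setminus A|\le h(s,v)h(u,t).\]
So $h$ is totally positive, and so is $w$.

The next step is the maximum version of the composition rule for totally positive kernels \cite{K}. If $G_D(u,v)>0$, write
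\[G_D(s,t)G_D(u,v)=h(s,\alpha)w(\alpha,t)\,h(u,\beta)w(\beta,v),\]
with $\alpha\in D\cap[s,t]$ and $\beta\in D\cap[u,v]$. If $\alpha\le\beta$, use $w(\alpha,t)w(\beta,v)\le w(\alpha,v)w(\beta,t)$. If $\alpha>\beta$, use $h(s,\alpha)h(u,\beta)\le h(s,\beta)h(u,\alpha)$. In both cases the product is at most $G_D(s,v)G_D(u,t)$.

Each oscillation in $G_D$ is at most twice the largest increment with endpoint $u$. Hence \eqref{M} gives $\|G_D(J)\|_p\le4f(J)$. For $p=\infty$ this finishes the proof.

Let $p<\infty$. The function $G_D$ is determined by its values on $D\times D$, and $\Lambda(G_D)\le\#D\cdot G_D(a,b)$. So $(\Lambda(G_D)^p,(G_D(s,t)^p)_{s\le t\text{ in }D})$ is an integrable finite-dimensional random vector. Its mean is a finite convex combination of its values, with weights $\theta_j$ at realizations $G^{(j)}$ of $G_D$. The family $g_j=\theta_j^{1/p}G^{(j)}/4$ is admissible in the definition of $T_p(f)$. Therefore $\|\Lambda(G_D)\|_p\le4T_p(f)$. Q.e.d.

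\medskip
\noindent{\bf Proof of Lemma \ref{l3}.} Let $A=g(a,b)>0$; the case $A=0$ is trivial. Put $h(s,t)=\lim_{\eta\downarrow0}g(s+\eta,t-\eta)$ for $s<t$, and $h(t,t)=0$. This is a $K$-regular majorant. Suppose $J_1,\dots,J_N$ are non-overlapping, in increasing order, with $g(J_i)>\lambda$. For even $i<N$, we have $h>\lambda$ on the interval between the midpoints of $J_{i-1}$ and $J_{i+1}$. Thus $N_h\ge N_g/2-1$ and $\Lambda(h)\ge\Lambda(g)/2-A$.

\emph{Step 1: blocks.} Put $\ell_k=21^{-k}A$ and $N_k=N_h(\ell_k)$. Then $N_0=0$ and $\Lambda(h)\le20\sum_{k\ge1}\ell_kN_k$. We use the levels $1\le k\le k^*$ for a large $k^*$. If some $N_k$ is infinite, let $k^*$ be the first such index and replace $N_{k^*}$ by a large integer. In this way $\Sigma=\sum_{k\le k^*}\ell_kN_k$ can be made larger than any given number below $\Lambda(h)/20$.

For $k=1,\dots,k^*$ in turn, provided $N_k\ge5$, cut $[a,b]$ into $N_k$ intervals with $h>\ell_k$. Form $\lfloor N_k/5\rfloor$ non-overlapping blocks $I=[z_0,z_5]$, each made of five consecutive intervals $[z_{i-1},z_i]$. Reject a block if $h(I)>\ell_{k-1}$ or if its interior contains a point marked at an earlier level. In every other block, mark $z_1,z_2,z_3,z_4$.

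At least $N_k/5-1-2\sum_{j<k}N_j$ blocks of level $k$ are accepted. Since $\sum_{k>j}\ell_k=\ell_j/20$, the sum of $\ell_k$ over all accepted blocks is at least
\begin{equation}\label{count}
\Sigma/5-A/20-\Sigma/10=\Sigma/10-A/20.
\end{equation}

\emph{Step 2: weights.} We process the accepted blocks one at a time, in order of level. In each block, two marked points will be declared $x$-points and the other two $y$-points. Each receives a weight $w\le\sqrt A/21$ that is an integer power of $2$. Write $h\langle\cdot,\cdot\rangle$ for the value of $h$ on the convex hull of the arguments. We maintain the inequality
\begin{equation}\label{inv}
w(z)w(z')\le h\langle z,z'\rangle\quad\text{for every $x$-point $z$ and $y$-point $z'$.}
\end{equation}

Let $I=[z_0,z_5]$ be the next block, of level $k$. All points already processed lie outside its interior. For any such points $z,z'$ and $1\le i\le4$,
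\begin{equation}\label{two}
h\langle z,I\rangle\le21K\,h\langle z,z_i\rangle,\qquad\ell_k\,h\langle z,z'\rangle\le K\,h\langle z,I\rangle\,h\langle z',I\rangle.
\end{equation}
Indeed, if $z\le z_0$, then $h(z,z_5)h(z_0,z_1)\le Kh(z,z_1)h(I)$ by \eqref{TP}, while $h(z_0,z_1)>\ell_k$ and $h(I)\le21\ell_k$. The case $z\ge z_5$ is symmetric. The second inequality follows from \eqref{TP} if $z,z'$ lie on opposite sides of $I$, and from monotonicity otherwise.

We now imitate McShane's extension of Lipschitz functions \cite{Mc}. Put
\[\alpha=\min\Big\{\sqrt A,\min_{y\text{-points }z'}\frac{h\langle z',I\rangle}{w(z')}\Big\},\qquad\beta=\min\Big\{\sqrt A,\min_{x\text{-points }z}\frac{h\langle z,I\rangle}{w(z)}\Big\}.\]
Then $\alpha\beta\ge\ell_k/K$. If neither minimum is $\sqrt A$, this follows from \eqref{inv} and \eqref{two}. Otherwise it follows from $w\le\sqrt A$ and $A\ge h(I)>\ell_k$.

Decrease $\alpha$ so that $\alpha\beta=\ell_k/K$. Let $\alpha'$ and $\beta'$ be the largest powers of $2$ not exceeding $\alpha/(21K)$ and $\beta/(21K)$. Then
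\begin{equation}\label{area}
\ell_k/(1764K^3)\le\alpha'\beta'\le\ell_k.
\end{equation}
Give the new $x$-points weight $\alpha'$ and the new $y$-points weight $\beta'$. Whichever points of the block these are, \eqref{inv} is preserved. For an old and a new point, use the first inequality in \eqref{two}. For two new points, use $h\langle z_i,z_j\rangle>\ell_k$.

\emph{Step 3: orientation.} At any stage define $x(t)=\sum_m2^me_m(t)$, where $e_m(t)\in\{0,1\}$ is the parity of the number of $x$-points $z\le t$ of weight $2^m$. Define $y$ in the same way. Thus each point flips one binary digit. The oscillation of $x$ on an interval is at most twice the largest weight of an $x$-point in it, and $0\le x\le2\sqrt A/21$. The same holds for $y$. Let
\[V=\sum_{x\text{-points }z}y(z)\,(x(z)-x(z-)).\]

Before $I$ is processed, all digits of $x$ and $y$ are constant in its interior. So the two new $x$-points add $\sigma\alpha'$ to $x$ between them, and the two new $y$-points add $\sigma'\beta'$ to $y$ between them. The signs $\sigma,\sigma'$ depend only on the old digits, and nothing changes outside the interior of $I$.

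If $z_2,z_4$ are the $x$-points, $V$ changes by $\sigma\sigma'\alpha'\beta'$. If $z_1,z_3$ are the $x$-points, it changes by $-\sigma\sigma'\alpha'\beta'$. Choose the option that increases $V$. By \eqref{count} and \eqref{area}, at the end $V\ge0$ and $V\ge(\Sigma/10-A/20)/(1764K^3)$.

\emph{Step 4: smoothing.} Replace the jump at each marked point $z$ by a linear piece on $[z-\eta,z+\eta]$. Take $\eta$ so small that these intervals are disjoint, lie in $(a,b)$, and satisfy $g(z+\eta,z'-\eta)\ge h(z,z')/2$ for all marked $z<z'$. The new functions are elementary and $\int y\,dx=V$.

Suppose both are nonconstant on $J$. Let $z$ and $z'$ be the heaviest $x$-point and $y$-point whose linear pieces meet $J$. Then $J$ contains the gap between these two pieces, so
\[\osc(x;J)\osc(y;J)\le4w(z)w(z')\le4h\langle z,z'\rangle\le8g(J).\]
Finally, divide $x$ by $8$. Since $\Lambda(h)/20\ge\Lambda(g)/40-A/20$ and $8\cdot1764\cdot400<10^7$, the integral exceeds $L$ for a suitable choice of $\Sigma$. Q.e.d.

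\medskip
\noindent{\bf Proof of Lemma \ref{l4}.} $(a)$ For finitely many $i$, choose $n_i\le N_f(2^i)$ non-overlapping intervals on which $f>2^i$, with $n_i$ finite. Put $g_i(J)=2^{i-1}$ if $J$ contains one of them, and $g_i(J)=0$ otherwise. A majorant with only one nonzero value is totally positive. Moreover,
\[\sum_ig_i(J)\le\sum_{i:\,2^i<f(J)}2^{i-1}\le f(J),\qquad\Lambda(g_i)\ge2^{i-1}n_i.\]
This proves the first inequality. For $p<\infty$, the second follows from
\[\sum_n\lambda_n(f)^p\le\sum_i2^{(i+1)p}N_f(2^i)\le2^p\sum_i(2^iN_f(2^i))^p.\]
For $p=\infty$ it follows from the first directly.

$(b)$ Choose an admissible family with $c_0\|(\Lambda(g_j))_j\|_{\ell_p}-f(a,b)>L$. By Lemma \ref{l3} and the triangle inequality in $\ell_p$, there are corresponding pairs $(x_j,y_j)$ whose integrals $v_j\ge0$ satisfy $v=\|(v_j)_j\|_{\ell_p}>L$. For $p=\infty$, take the best pair. For $p<\infty$, let $(X,Y)=\theta_j^{-1/(2p)}(x_j,y_j)$ with probability $\theta_j=(v_j/v)^p$. Then $\int Y\,dX=v$, and
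\[\mathbb E\,[\osc(X;J)\osc(Y;J)]^p\le\sum_jg_j(J)^p\le f(J)^p.\]
Similarly, $\mathbb E\max|X|^{2p}$ and $\mathbb E\max|Y|^{2p}$ are at most $\sum_jg_j(a,b)^p\le f(a,b)^p$. Q.e.d.

\medskip
\noindent{\bf Proof of Lemma \ref{l5}.} Discard the intervals with $f(I)=0$, for which $\delta_I=0$ a.s. Below, $I$ and $J$ range over the remaining ones. Put $\xi_I=|\delta_I|/|I|$. For a non-dyadic point $t\in I$, let $\xi_I^*(t)=\max\{\xi_J:t\in J\subsetneq I\}$, with $\max\varnothing=0$. Telescoping gives
\[\sum_{I\ni t}(\xi_I-\xi_I^*(t))_+=\max_{I\ni t}\xi_I.\]

Let $Q_1,\dots,Q_m$ be the equal parts of $I$, and take non-dyadic $t_i\in Q_i$. With $\zeta_I=\min\{\xi_I,\xi_I^*(t_1),\dots,\xi_I^*(t_m)\}$, we have $\xi_I\le\zeta_I+\sum_i(\xi_I-\xi_I^*(t_i))_+$. Denote by a bar the average over $(t_i)\in Q_1\times\dots\times Q_m$. Averaging and summing over $I$, we get
\begin{equation}\label{split}
\sum_I|\delta_I|\le\sum_I|I|\bar\zeta_I+m\int_U\max_{I\ni t}\xi_I\,dt.
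\end{equation}
By H\"older's inequality, the integral is at most $|U|^{1-1/p}(\sum_I|I|\xi_I^p)^{1/p}$. Its $L_p$-norm is therefore at most $E_p(\cF)$.

It remains to bound $\zeta_I$. If $s\le u\le u'\le t$, then
\begin{equation}\label{gap}
\|(Y(u)-Y(s))(X(t)-X(u'))\|_p=\|\delta(s,u',t)-\delta(u,u',t)\|_p\le2f(s,t).
\end{equation}
Fix $I$ and $(t_i)$, and let $\mathcal J_i=\{J:t_i\in J\subsetneq I\}$. This set has at most $n$ members, all contained in $Q_i$ by \eqref{steep}. If some $\mathcal J_i$ is empty, then $\zeta_I=0$, so assume that none is.

Each $\delta_J$ is an increment of $Y$ times an increment of $X$. Let $y_i$ and $x_i$ be the largest absolute values of these increments over $J\in\mathcal J_i$. Let $\phi\le f(I)$ be the smallest $f(J)$ over $\bigcup_i\mathcal J_i$. Let $B$ be the largest $f(J)/|J|$ over these intervals and $I$ itself. Then
\[\zeta_I\le B\min\{|\delta_I|/f(I),\,x_1y_1/\phi,\dots,x_my_m/\phi\}.\]

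Cut the two increments in $\delta_I$ at the endpoints of the parts. This writes $\delta_I$ as a sum of at most $m^2$ products $yx$. In each of them, $y$ is an increment of $Y$ inside some $Q_i$ and $x$ is a later increment of $X$ inside some $Q_j$, $j\ge i$. Put $r=\max\{j-i,1\}$. Bounding a minimum by a geometric mean and regrouping the factors, we get
\[\min\Big\{\frac{|yx|}{f(I)},\min_{i<l<j}\frac{x_ly_l}{\phi}\Big\}\le\Big(\frac{(|y|x_{i+1})(y_{i+1}x_{i+2})\cdots(y_{j-1}|x|)}{f(I)\phi^{r-1}}\Big)^{1/r},\]
where the numerator means $|yx|$ if $r=1$.

By \eqref{gap}, each of the $r$ factors in the numerator has $L_p$-norm at most $2n^2f_m(I)$. Also $f(I)^{1/r}\phi^{1-1/r}\ge f(I)^{1/m}\phi^{1-1/m}$. By H\"older's inequality and \eqref{steep}, the right side has $L_p$-norm at most $2m^{-2}n^{-2}$. The function $q\mapsto\min\{q,q'\}$ is subadditive for $q\ge0$, so summing over the products gives $\|\zeta_I\|_p\le2n^{-2}B$.

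Bounding the maximum $B$ by a sum gives $|I|\bar B\le m\sum_{J\subseteq I}f(J)$. Each $J$ lies in at most $n$ intervals $I$, and $\sum_Jf(J)\le nE_p(\cF)$ by H\"older's inequality. Hence
\[\sum_I|I|\,\|\bar\zeta_I\|_p\le2mn^{-1}\sum_Jf(J)\le2mE_p(\cF).\]
Together with \eqref{split}, this proves the lemma. Q.e.d.

\end{document}
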